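\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ln}{\mathcal{L}}
\newcommand{\lr}{\leq_r}
\newcommand{\bp}{\bar{\pi}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\tth}{\tilde{\theta}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\qed}{\hfill$\blacksquare$}

\begin{document}

\title{Threshold Switching Curves in Quickest Detection with Phase-Distributed Change Time -- A Coupling Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krishnamurthy proved that in Bayesian quickest detection with a phase-type change time and a variance penalty, the optimal policy is described by a switching curve in the simplex of posteriors. This paper gives a short proof of that theorem. An observer facing a late change can simulate an early one by switching to artificial post-change data at an independent random time. Running one detector in both problems then compares their costs path by path. The proof needs no monotonicity of the Bayesian filter, no value iteration and no lattice programming, and it places no condition on the observation distributions. The same coupling handles the classical delay penalty.
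\end{abstract}

\section{Introduction}

In Bayesian quickest detection, the distribution of a sequence of measurements changes at a random time, and an observer must announce the change soon after it occurs while avoiding false alarms. If the change time is geometric, the posterior is a single number and the optimal policy compares it with a threshold \cite{Shi78}. If the change time has a phase-type (PH) distribution \cite{Neu89}, the posterior lies in a simplex of higher dimension, and it is less clear what should replace the threshold.

Krishnamurthy \cite[Theorem 1]{Kri10} answered this question, allowing also a penalty on the posterior variance. He showed that the optimal policy is monotone along two families of line segments, so that a switching curve divides the simplex into a connected stopping region and a connected continuation region. His proof has four ingredients: monotonicity of the Bayesian filter and of its normalization \cite{Lov87,Rie91}; a separate monotonicity analysis of the quadratic cost; an induction along value iteration; and submodularity on each family of segments, combined with Topkis's theorem \cite{Top98}. The later treatments \cite{Kri15,Kri16} also work by lattice programming on Bellman's equation.

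\subsection*{Main Results and Organization of Paper}

(i) {\em Switching Curve by Coupling}: Sec.~\ref{sec:model} sets up the problem and Sec.~\ref{sec:main} states the theorem. Its proof (Appendices \ref{app:tp2}--\ref{app:main}) replaces the four ingredients above by a $2\times2$ determinant, a coupling and a sample path inequality. The only results taken from elsewhere are the Cauchy--Binet formula and the optimality principle that defines the optimal policy. As by-products, the assumption of \cite{Kri10} on the observations is dropped, and the policy is shown to be monotone on the whole simplex.

(ii) {\em Classical Delay Penalty}: Sec.~\ref{sec:classical} applies the same coupling to the companion result \cite[Theorem 2]{Kri10}. The monotone policy and the switching curve are recovered. One subsidiary claim of that result, on the order of the vertices, needs an extra condition, as an example shows.

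The tools have earlier sources. Comparing two decision problems by simulating one inside the other is Blackwell's idea \cite{Bla53}. Ekstr\"om and Vaicenavicius \cite{EV17} use it to compare noise levels in Wiener disorder detection. Their work is the closest to the comparison made here: using It\^o's formula, they also compare a time-dependent change intensity with a larger constant one. Writing a lifetime with a larger hazard rate as a minimum of independent lifetimes is standard in reliability theory; see \cite{SS07} for the hazard rate order. So is the use of total positivity for first passage times \cite{Kar68,ASS85}. Bayraktar and Sezer \cite{BS06} express the posterior of a PH change time through its hazard rate, and Li \cite{Li26} applies total positivity to multi-step matrix products in a search problem. The segments, the construction of the curve and the connectedness argument below follow \cite{Kri10}. We have not found the present coupling applied to this theorem.

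\section{Stopping Problem Formulation} \label{sec:model}

\subsection{Change Time Model}

1. {\em Change time}: Let $x_0,x_1,\ldots$ be a Markov chain on $\{1,\ldots,X\}$, $X\geq2$, with transition matrix $P$. State 1 is absorbing and the other states are transient. The change time is $\theta=\inf\{k\geq0: x_k=1\}$. The prior $\pi$ of $x_0$ is any point of the probability simplex $\Pi(X)$, whose vertices are $e_1,\ldots,e_X$.

2. {\em Observations}: Given the chain, $y_1,y_2,\ldots$ are independent. The law of $y_k$ is $B_2$ if $k<\theta$ and $B_1$ if $k\geq\theta$. The laws $B_1,B_2$ are arbitrary.

3. {\em Belief state}: Let $\F_k$ be generated by $y_1,\ldots,y_k$. The belief state is $\pi_k(i)=\P_\pi(x_k=i\mid\F_k)$, so $\pi_0=\pi$.

4. {\em Decisions and costs}: At each time the observer stops (action 1) or continues (action 2). Write $p=\pi(1)$. At belief $\pi$, stopping costs
\[
h(\pi)=\alpha p(1-p)+\beta(1-p),
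\]
the sum of a variance penalty and a false alarm penalty. Continuing costs $d\,q(\pi)$, where $q(\pi)=\sum_i\pi(i)P_{i1}=\P_\pi(\theta\leq1)$. The constants $\alpha,\beta,d$ are nonnegative. If $\alpha=\beta=0$, then always stopping is optimal and there is nothing to prove, so we assume $\alpha+\beta>0$.

\subsection{Detection Objective}

Fix a discount factor $\rho\in[0,1]$ and count time from the first decision. A stopping time $\tau$ of $(\F_k)$ costs
\begin{equation}\label{eq:cost}
\E_\pi\Bigl\{\sum_{k=0}^{\tau-1}\rho^k d\,q(\pi_k)+\rho^\tau h(\pi_\tau)\Bigr\},
\end{equation}
with no last term if $\tau=\infty$. Let $W(\pi)$ be the infimum of (\ref{eq:cost}) over $\tau\geq1$. This is the cost of continuing now and acting optimally afterwards. Define
\[
\Delta=W-h,\qquad \R_1=\{\Delta>0\},\qquad \R_2=\{\Delta\leq0\},\qquad \mu^*=u \text{ on } \R_u .
\]
When stage costs are nonnegative, the optimal cost satisfies Bellman's equation, and a stationary policy attaining the minimum in that equation is optimal \cite[Ch.~3, Props.~1.1 and 1.3]{Ber01}. Here the two terms in the minimum are $h$ and $W$, so $\mu^*$ is optimal. It is the policy studied in \cite{Kri10}, and $\R_1$ is the stopping set defined there.

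\section{Quickest Detection with PH-distributed Change Time and Variance Penalty} \label{sec:main}

{\em Notation}: A nonnegative matrix is TP2 if all its $2\times2$ minors are nonnegative. The monotone likelihood ratio (MLR) order is defined by
\[
\pi\lr\tpi \iff \pi(i)\tpi(j)\geq\pi(j)\tpi(i)\ \text{ for all } i<j .
\]
For $i\in\{1,X\}$ and a belief $\bp$ with $\bp(i)=0$, let $\Ln(e_i,\bp)$ be the segment from $\bp$ to $e_i$. For every $\pi$ and $\epsilon\in[0,1]$, the definition gives
\begin{equation}\label{eq:lines}
(1-\epsilon)\pi+\epsilon e_1\ \lr\ \pi\ \lr\ (1-\epsilon)\pi+\epsilon e_X ,
\end{equation}
so these segments are totally ordered.

\subsection{Main Result: Existence of a Switching Curve}

Put $\kappa=d-\rho(\alpha+\beta)$. The assumptions are (A1-Ex1), (A3) and (S-Ex1) of \cite{Kri10}:
\begin{itemize}
\item[(A1)] $\kappa\geq0$.
\item[(A3)] $P$ is TP2.
\item[(S)] $\kappa(1-P_{21})\geq\alpha-\beta$.
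\end{itemize}

\begin{theorem}[Switching Curve] \label{thm:main}
Assume (A1), (A3) and (S). Let $\pi\lr\tpi$, $p=\pi(1)$ and $\tilde p=\tpi(1)$. Then $p\geq\tilde p$ and
\begin{equation}\label{eq:main}
\Delta(\pi)-\Delta(\tpi)\ \geq\ \bigl[\kappa(1-P_{21})+\beta-\alpha+\alpha(p+\tilde p)\bigr](p-\tilde p)\ \geq\ 0,
\end{equation}
where the last inequality is strict if $p>\tilde p$. Hence the optimal policy $\mu^*$ is MLR increasing on $\Pi(X)$, and in particular on all segments $\Ln(e_1,\bp)$ and $\Ln(e_X,\bp)$. Moreover:

(i) Each of $\R_1$ and $\R_2$ is connected. There is a switching curve $\Gamma\subseteq\{\Delta=0\}$ that meets each segment $\Ln(e_1,\bp)$ and $\Ln(e_X,\bp)$ at most once. It separates the regions: a segment $\Ln(e_X,\bp)$ that meets both regions contains a point of $\Gamma$, with $\mu^*=1$ before that point and $\mu^*=2$ from that point to $e_X$.

(ii) For some $i^*\in\{0,\ldots,X\}$, the vertices $e_i$ with $i\leq i^*$ lie in $\R_1$ and the others lie in $\R_2$.

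(iii) If $X=2$, in which case (A3) is automatic, there is a unique threshold $\pi^*\in[0,1]\cup\{\infty\}$ such that $\mu^*(\pi)=2$ exactly when $\pi(2)\geq\pi^*$. \qed
\end{theorem}

\subsection{Discussion of Theorem \ref{thm:main}}

Theorem \ref{thm:main} contains \cite[Theorem 1]{Kri10}, which assumes in addition that $B_1$ and $B_2$ are MLR ordered. The value $\pi^*=\infty$ in (iii) covers the degenerate case in which $\mu^*$ always stops.

As in \cite{Kri10}, $\Gamma$ consists of one threshold point for each segment $\Ln(e_X,\bp)$ that has one. Away from the face $\pi(1)=0$ it is the entire indifference set $\{\Delta=0\}$. On that face it may have to be smaller. For example, if $X=3$, $P_{21}=P_{31}=1$, $\alpha=0$ and $d=\beta$, then $\Delta(\pi)=\beta\pi(1)$ vanishes on the whole segment $\Ln(e_3,e_2)$.

\subsection{Assumptions and Structure of Proof}

Each assumption has one role. By (A3), the change time under the smaller prior $\pi$ can be written as $\min\{\sigma,\tth\}$, where $\tth$ is the change time under $\tpi$ and $\sigma$ is an independent clock. An observer with prior $\tpi$ can draw $\sigma$, and from time $\sigma$ onward feed a detector with artificial post-change data. The detector then behaves exactly as it would under $\pi$.

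By (A1), this observer pays no more than the observer with prior $\pi$, on every sample path. Indeed, if the alarm at time $\tau$ falls between the two change times, the extra stopping penalty is at most $\rho^\tau(\alpha+\beta)$, while the delay saved is at least $\rho^{\tau-1}d$. Finally, (S) ensures that the net saving at the first step covers the difference between the two costs of stopping at once.

\section{Quickest Detection with Classical Delay Penalty} \label{sec:classical}

In the companion result \cite[Theorem 2]{Kri10}, continuing costs $d\,p$, and stopping costs $h(\pi)=\alpha p(1-p)+\beta f'\pi$. As there, $\beta,d>0$ and $0=f_1\leq f_2\leq\cdots\leq f_X$. Define $W$, $\Delta$ and $\mu^*$ as before, and set
\[
c=d\,e_1-(\alpha+\beta)(f-\rho Pf),\qquad \phi=c+\alpha(f-e_1).
\]
In this notation, assumption (AS-Ex1) of \cite{Kri10} reads:
\begin{itemize}
\item[(AS)] $f_2\geq1$; $\ \phi_1\geq\phi_i\geq\phi_X$ for all $i$; and $c_i\geq c_j$ for $2\leq i\leq X-2$, $j\geq i$.
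\end{itemize}

\begin{theorem} \label{thm:classical}
Under (A3) and (AS), $\mu^*$ is MLR increasing on all segments $\Ln(e_1,\bp)$ and $\Ln(e_X,\bp)$, and statements (i) and (iii) of Theorem \ref{thm:main} hold. Statement (ii) holds if $\phi$ is nonincreasing, which is automatic when $X\leq3$ or $\alpha=0$. \qed
\end{theorem}

The proof is in Appendix \ref{app:classical}. In \cite{Kri10}, statement (ii) is asserted for these costs without an extra condition, but it can fail.

{\em Example}: Take $X=4$, $\rho=\beta=1$, $\alpha=8$, $d=11$, $f=(0,1,\frac32,6)'$ and $B_1=B_2$. Let rows 1 and 2 of $P$ be $(1,0,0,0)$, and let rows 3 and 4 be $(\frac12,\frac12,0,0)$. Then $P$ is TP2, $c=(11,-9,-9,-\frac{99}2)'$ and $\phi=(3,-1,3,-\frac32)'$, so (AS) holds. From $e_2$ the next belief is $e_1$, so $W(e_2)=0<1=h(e_2)$. From $e_3$ the next belief is $(\frac12,\frac12,0,0)'$, where stopping costs $\frac52$ and continuing costs $\frac{11}2$. So $W(e_3)=\frac52>\frac32=h(e_3)$. Thus $e_2\in\R_2$ while $e_3\in\R_1$.

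\section{Conclusions}

The switching curve comes from a comparison of change times: an observer facing a later change can imitate one facing an earlier change. The Markov chain serves only to produce the independent clock and to bound the one-step hazard rate. The coupling does use the fact that all pre-change states have the same observation law, which is a hypothesis of both theorems. It is not offered as a replacement for lattice programming in the other examples of \cite{Kri10}, where observations may distinguish more than two states.

\appendix

\subsection{Total Positivity and the Independent Clock} \label{app:tp2}

By the Cauchy--Binet formula, each $2\times2$ minor of a matrix product is a sum of products of $2\times2$ minors of the factors. So products of TP2 matrices are TP2.

\begin{lemma} \label{lem:clock}
Assume (A3). Then $P_{i1}\leq P_{21}$ for $i\geq2$. Let $\pi\lr\tpi$, and let $\tth$ be the change time under $\tpi$. There is a random time $\sigma\in\{0,1,\ldots,\infty\}$, independent of $\tth$, such that $\min\{\sigma,\tth\}$ has the law of the change time under $\pi$.
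\end{lemma}

{\em Proof}: Let $v=\ones-e_1$. The matrices $M=[\pi\ \ \tpi]'$, $N=[\ones\ \ v]$ and $D=\operatorname{diag}(v)$ are TP2. The TP2 matrix $PN$ has rows $(1,\,1-P_{i1})$, which gives the first claim. With $S_k=\P_\pi(\theta>k)$ and $\tilde S_k=\P(\tth>k)$, we have
\[
MP^kN=\begin{bmatrix}1&S_k\\ 1&\tilde S_k\end{bmatrix},\qquad
MP^kDPN=\begin{bmatrix}S_k&S_{k+1}\\ \tilde S_k&\tilde S_{k+1}\end{bmatrix}.
\]
Both determinants are nonnegative. So $r_k=S_k/\tilde S_k$, with $0/0=0$, lies in $[0,1]$ and is nonincreasing in $k$. Choose $\sigma$ independent of $\tth$ with $\P(\sigma>k)=r_k$. Then $\P(\min\{\sigma,\tth\}>k)=r_k\tilde S_k=S_k$. \qed

\subsection{Sample Path Form of the Cost} \label{app:loss}

A {\em rule} is a pair $(\tau,a)$ of functions of the observation sequence, where $\tau\geq1$ is a bounded stopping time and $a\in[0,1]$ depends on $y_1,\ldots,y_\tau$. With $I$ denoting an indicator, its loss when the change occurs at $\theta$ is
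\[
\ell(\theta;\tau,a)=d\sum_{k=1}^{\tau}\rho^{k-1}I(\theta\leq k)
+\rho^\tau\Bigl[\alpha\bigl(I(\theta\leq\tau)-a\bigr)^2+\beta I(\theta>\tau)\Bigr].
\]

\begin{lemma} \label{lem:loss}
Assume (A1). Then $W(\pi)=\inf\E_\pi\,\ell(\theta;\tau,a)$, the infimum being over rules. Moreover, $W$ is concave and continuous.
\end{lemma}

{\em Proof}: Replacing $\tau$ by $\min\{\tau,n\}$ raises (\ref{eq:cost}) by at most $(\alpha+\beta)\rho^n\P_\pi(\tau>n)$. This tends to zero if $\rho<1$. It also does if $\rho=1$ and the cost is finite, since then $d>0$ and $\theta<\infty$ force $\tau<\infty$ almost surely. So bounded stopping times suffice.

Since $q(\pi_k)=\P_\pi(\theta\leq k+1\mid\F_k)$ and $\{\tau>k\}\in\F_k$, the sums in (\ref{eq:cost}) and in $\ell$ have the same mean. Given $\F_\tau$, the square bracket in $\ell$ has mean $h(\pi_\tau)+\alpha(a-\pi_\tau(1))^2$. Minimizing over $a$ proves the formula.

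The expected loss of a fixed rule is linear in $\pi$, with finite nonnegative coefficients. Hence $W$ is concave and upper semicontinuous. The same fact gives $W(\eta)\geq W(\pi)\min_{i:\pi(i)>0}\eta(i)/\pi(i)$ for all beliefs $\eta$, so $W$ is lower semicontinuous. \qed

\subsection{Proof of Theorem \ref{thm:main}} \label{app:main}

{\em Step 1: Coupling.} Let $\pi\lr\tpi$. Take three independent objects: the change time and observations $(\tth,\tilde y)$ under $\tpi$; the clock $\sigma$ of Lemma \ref{lem:clock}; and an i.i.d.\ sequence $w$ with law $B_1$. Set
\[
\theta=\min\{\sigma,\tth\},\qquad
y_k=\begin{cases}\tilde y_k & k<\sigma,\\ w_k & k\geq\sigma.\end{cases}
\]
Given $(\sigma,\tth)$, the $y_k$ are independent, with law $B_2$ for $k<\theta$ and law $B_1$ for $k\geq\theta$. So $(\theta,y)$ has the law of the change time and observations under $\pi$.

Apply any rule $(\tau,a)$ to $y$. For each fixed value of $(\sigma,w)$, the result is a rule applied to $\tilde y$. Since $(\sigma,w)$ is independent of $(\tth,\tilde y)$, Lemma \ref{lem:loss} gives
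\begin{equation}\label{eq:imitate}
\E\,\ell(\tth;\tau,a)\geq W(\tpi).
\end{equation}

{\em Step 2: Sample path comparison.} Let $I_k=I(\theta\leq k<\tth)$. Because $\theta\leq\tth$, $a\leq1$ and $0\leq\kappa\leq d$,
\begin{align*}
\ell(\theta;\tau,a)-\ell(\tth;\tau,a)
&=d\sum_{k=1}^{\tau}\rho^{k-1}I_k-\rho^\tau\bigl(\alpha(2a-1)+\beta\bigr)I_\tau\\
&\geq\kappa\sum_{k=1}^{\tau}\rho^{k-1}I_k\ \geq\ \kappa I_1 .
\end{align*}
Take expectations, use (\ref{eq:imitate}), and take the infimum over rules. This gives $W(\pi)-W(\tpi)\geq\kappa\,\E I_1$.

{\em Step 3: Monotonicity.} We have $p-\tilde p=\P(\sigma=0)\,\P(\tth>0)\geq0$. Since $P_{i1}\leq P_{21}$ for $i\geq2$,
\[
\E I_1\geq\P(\sigma=0)\,\P(\tth>1)\geq(1-P_{21})(p-\tilde p).
\]
Subtracting $h(\pi)-h(\tpi)=[\alpha-\beta-\alpha(p+\tilde p)](p-\tilde p)$ from the bound in Step 2 gives the first inequality in (\ref{eq:main}). The bracket in (\ref{eq:main}) is at least $\alpha(p+\tilde p)$ by (S), and at least $\beta$ if $\alpha=0$. So it is nonnegative, and it is positive when $p>\tilde p$. This proves (\ref{eq:main}), and $\mu^*(\pi)\leq\mu^*(\tpi)$ follows.

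{\em Step 4: Statements (i)--(iii).} By (\ref{eq:lines}), each point of $\R_1$ is joined to $e_1$ by a segment inside $\R_1$, and each point of $\R_2$ is joined to $e_X$ by a segment inside $\R_2$. So both regions are connected.

Let $\Gamma$ be the set of beliefs that are the only zero of $\Delta$ on some segment $\Ln(e_X,\bp)$. Two such segments share only $e_X$, so each contains at most one point of $\Gamma$. On a segment $\Ln(e_1,\bp)$, the coordinate $\pi(1)$ is strictly monotone. By (\ref{eq:main}) so is $\Delta$, and this segment too contains at most one point of $\Gamma$.

Suppose $\Ln(e_X,\bp)$ meets both regions. Then $\Delta(\bp)>0\geq\Delta(e_X)$, so $\Delta$ has a zero on it by continuity. If $\bp(1)>0$, then $\Delta$ is strictly monotone on the segment. If $\bp(1)=0$, then $h$ is constant and $\Delta$ is concave on the segment, and a concave function that starts positive has at most one zero. In both cases the zero is unique. It therefore lies in $\Gamma$, and $\mu^*$ switches there. This proves (i).

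Statement (ii) follows from $e_1\lr e_2\lr\cdots\lr e_X$. For $X=2$, the set $\R_2$ is closed and is preserved by increasing $\pi(2)$, which is (iii). \qed

\subsection{Proof of Theorem \ref{thm:classical}} \label{app:classical}

Since $d>0$, the proof of Lemma \ref{lem:loss} applies to the loss
\[
d\sum_{k=0}^{\tau-1}\rho^kI(x_k=1)+\rho^\tau\bigl[\alpha(I(x_\tau=1)-a)^2+\beta f_{x_\tau}\bigr].
\]
We use the change of costs from \cite{Kri10}. Write $\beta f=(\alpha+\beta)f-\alpha f$. For bounded $\tau$, telescoping gives
$\E_\pi\rho^\tau f_{x_\tau}=f'\pi+\E_\pi\sum_{k=0}^{\tau-1}\rho^k(\rho Pf-f)_{x_k}$. Therefore
\[
\Delta(\pi)=U(\pi)+\phi'\pi+\alpha p^2,\qquad U(\pi)=\inf_{(\tau,a)}\E_\pi\sum_{k\geq1}u_k(x_k),
\]
where
\[
u_k(i)=\rho^kI(\tau>k)\,c_i+\rho^kI(\tau=k)\,\alpha\bigl[(I(i=1)-a)^2-f_i\bigr].
\]
The vector $c$ is nonincreasing. Indeed, $c_1\geq c_2$ and $c_{X-1}\geq c_X$ follow from the corresponding inequalities for $\phi$, and the others are assumed in (AS). As $f_2\geq1$, each $u_k$ is a nonincreasing vector. It is determined by $y_1,\ldots,y_k$.

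Let $\nu_k$ be the law of $x_k$ given $\theta>k$. On that event, $y_1,\ldots,y_k$ are independent of $x_k$. So in $U$ we may replace $u_k(x_k)$ by
\begin{equation}\label{eq:averaged}
I(\theta\leq k)\,u_k(1)+I(\theta>k)\,\nu_k'u_k .
\end{equation}
Let $\pi\lr\tpi$. The TP2 matrix $MP^kD$ has rows $S_k\nu_k'$ and $\tilde S_k\tilde\nu_k'$. Thus $\nu_k\lr\tilde\nu_k$ whenever $S_k>0$, and then
\[
\nu_k'u_k-\tilde\nu_k'u_k=\sum_{i<j}\bigl(\nu_k(i)\tilde\nu_k(j)-\nu_k(j)\tilde\nu_k(i)\bigr)\bigl(u_k(i)-u_k(j)\bigr)\geq0 .
\]
Also $u_k(1)\geq\tilde\nu_k'u_k$. In the coupling of Step 1, where $\theta\leq\tth$, the quantity (\ref{eq:averaged}) is therefore at least its counterpart for $(\tth,\tilde\nu_k)$ on almost every path. Conditioning on $(\sigma,w)$ as in (\ref{eq:imitate}) gives $U(\pi)\geq U(\tpi)$.

Since $\phi_1\geq\phi_i\geq\phi_X$, it follows that $\Delta$ is nondecreasing toward $e_1$ and nonincreasing toward $e_X$. If $\alpha>0$, this is strict whenever $p$ changes, and $\Delta$ is concave on the face $p=0$. So Step 4 gives (i) and (iii). If $\alpha=0$, then $\Delta$ is concave everywhere and $\Delta(e_1)=d>0$. The concave case of Step 4 then supplies the required uniqueness of zeros on both families of segments.

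Finally, $\Delta(e_i)=U(e_i)+\phi_i+\alpha I(i=1)$, so (ii) holds when $\phi$ is nonincreasing. For $X\leq3$ this is part of (AS), and for $\alpha=0$ we have $\phi=c$. \qed

\end{document}
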